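\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\EE}{\mathscr E}
\newcommand{\RR}{\mathscr R}
\newcommand{\gi}{\gamma_\infty}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Coprime automorphisms and Engel sinks]{Coprime automorphisms whose fixed points have bounded Engel sinks: uniform bounds and sharp Fitting heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an arbitrary finite group $A$ act coprimely on a finite group $G$. If the elements of $C_G(A)$ have left Engel sinks of cardinality at most $m$, we prove that the nilpotent residual of the normal closure of $C_G(A)$ has order bounded in terms of $m$ alone. For right Engel sinks we prove in addition that $A$ acts fixed-point-freely on $H/Z_\infty(H)$ for a normal subgroup $H$ whose index is bounded in terms of $m$ alone. This answers a question of Khukhro and Shumyatsky on removing the dependence on $|A|$, and lowers their bounds for the Fitting height to the best possible ones. We also show that their theorems on an automorphism of prime order $p$ fail without coprimeness, for every $p$.
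\end{abstract}

\maketitle

\section{Introduction}

All groups are finite. Write $[x,{}_ny]=[x,y,\dots,y]$, with $y$ repeated $n$ times. The \emph{left Engel sink} $\EE(g)$ of $g\in G$ is the smallest set that contains, for each $x\in G$, the commutators $[x,{}_ng]$ for all large $n$. The \emph{right Engel sink} $\RR(g)$ is defined in the same way using $[g,{}_nx]$. We write $\gi(G)$ for the nilpotent residual, $Z_\infty(G)$ for the hypercentre, and $F_i(G)$ for the terms of the Fitting series. A group $A$ acts \emph{coprimely} on $G$ if it acts by automorphisms, not necessarily faithfully, and $(|A|,|G|)=1$. The action is \emph{fixed-point-free} if $C_G(A)=1$. A quantity is \emph{$m$-bounded} if it is bounded above by a function of $m$ only.

\subsection*{Previous results}
Let $A$ act coprimely on $G$, and consider the conditions
\[
\text{(L)}\quad |\EE(c)|\le m\ \text{ for all } c\in C_G(A),
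\qquad\qquad
\text{(R)}\quad |\RR(c)|\le m\ \text{ for all } c\in C_G(A).
\]
The best results known to us are due to Khukhro and Shumyatsky.
\begin{enumerate}
\item If $|A|$ is a prime, then (L) implies that $|G:F_2(G)|$ is $m$-bounded, and (R) implies that $|G:F_1(G)|$ is $m$-bounded \cite[Theorems 1.3, 1.4]{KS1}. They ask whether coprimeness can be dropped.
\item If $A$ is soluble of composition length $\alpha(A)$, then each of (L) and (R) implies that $|G:F_{2\alpha(A)+2}(G)|$ is bounded in terms of $m$ \emph{and} $|A|$ \cite[Theorem 1.1]{KS2}. Directly after that theorem they ask whether the dependence on $|A|$ can be removed.
\item For arbitrary $A$, each of (L) and (R) implies that the soluble radical of $G$ has $m$-bounded index \cite[Proposition 3.2]{KS1}.
\end{enumerate}
Their recent theorem on the sinks of a single automorphism \cite{KS3}, stated below as Theorem~\ref{t:KS}, is one of our tools.

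\subsection*{New results}
In the next two theorems $A$ is an arbitrary group acting coprimely on $G$, and $N=\langle C_G(A)^G\rangle$ is the normal closure of $C_G(A)$. No bound depends on $A$.

\begin{mainthm}\label{t:A}
Suppose that every $c\in C_G(A)$ satisfies $|\EE(c)|\le m$ or $|\RR(c)|\le m$. Then $|\gi(N)|$ is $m$-bounded.
\end{mainthm}

Conversely, $\EE(g)\subseteq\gi(N)$ for every $g\in N$. So, up to the value of the bound, Theorem~\ref{t:A} characterizes the actions that satisfy (L).

\begin{mainthm}\label{t:B}
Suppose that {\rm (R)} holds. Then $G$ has an $A$-invariant normal subgroup $H$ of $m$-bounded index such that $[N,{}_iH]=1$ for some $i$. In particular, $C_H(A)\le Z_\infty(H)$, and $A$ acts fixed-point-freely on $H/Z_\infty(H)$.
\end{mainthm}

These theorems reduce the Fitting height problem to the classical fixed-point-free case. Let $h(A)$ be the supremum of the Fitting heights of the groups on which $A$ acts coprimely and fixed-point-freely. (Such groups are soluble; see Theorem~\ref{t:WC}.) It is known that $h(A)=1$ if $|A|$ is a prime \cite{Th}, that $h(A)\le\alpha(A)$ if $A$ is abelian \cite{Be}, and that $h(A)\le2\alpha(A)$ if $A$ is soluble \cite{Tu}.

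\begin{maincor}\label{c:C}
Let $A\ne1$ act coprimely on $G$, and suppose that $h=h(A)$ is finite.
\begin{itemize}
\item[(a)] If {\rm (L)} holds, then $G$ has a normal subgroup of $m$-bounded order whose quotient has Fitting height at most $h+1$, and $|G:F_{h+1}(G)|$ is $m$-bounded.
\item[(b)] If {\rm (R)} holds, then $|G:F_h(G)|$ is $m$-bounded.
\end{itemize}
For every such $A$, neither $h+1$ in {\rm (a)} nor $h$ in {\rm (b)} can be lowered, even when $m=1$.
\end{maincor}

Thus the question in (2) has a positive answer. Moreover, the height $2\alpha(A)+2$ drops to $2\alpha(A)+1$ under (L) and to $2\alpha(A)$ under (R). For abelian $A$, in particular for one automorphism of any coprime order, it drops to $\alpha(A)+1$ and $\alpha(A)$ respectively. The question in (1) has a negative answer for both kinds of sinks and for every prime (Example~\ref{e:noncoprime}).

Corollary~\ref{c:C}(a) is stronger than (1) even when $|A|$ is a prime, since it gives a normal subgroup of $m$-bounded \emph{order} with metanilpotent quotient. This corrects a remark in the introduction of the arXiv version of \cite{KS1}, made without proof and not used there, that no such subgroup need exist.

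The idea of studying $\gi(N)$ comes from \cite[Lemmas 4.2, 4.3]{KS1}, where its order is bounded when (L) holds, $G$ is soluble and $|A|$ is a prime greater than $m$. The dependence on $|A|$ in \cite{KS2} comes in particular from a theorem of Hartley and Isaacs \cite{HI}. Our main new tool, which takes its place, is Proposition~\ref{p:support} on the supports of fixed vectors in imprimitive modules. The classification of finite simple groups is used only through Theorems~\ref{t:KS} and~\ref{t:WC}.

\section{Preliminaries}

Groups act on the right, and $GA$ denotes the semidirect product. We freely use two standard facts on coprime action: $G$ has an $A$-invariant Sylow $p$-subgroup for every $p$, and $C_{G/K}(A)=C_G(A)K/K$ for every $A$-invariant normal subgroup $K$. In particular, (L) and (R) pass to such quotients $G/K$. We quote three further results.

\begin{theorem}[{Khukhro--Shumyatsky \cite[Theorems 1.1, 1.4]{KS3}}]\label{t:KS}
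Let $\varphi$ be an automorphism of a group $D$ such that $D=[D,\varphi]$. Then $|D|$ is bounded in terms of the cardinality of the left Engel sink of $\varphi$ in $D\langle\varphi\rangle$. It is also bounded in terms of the cardinality of the right Engel sink of $\varphi$ in $D\langle\varphi\rangle$.
\end{theorem}

\begin{theorem}[{Wielandt \cite{Wi}; see also \cite{LS}}]\label{t:W}
If $S$ and $T$ are subnormal subgroups of a group, then $\langle S,T\rangle$ is subnormal and $\gi(\langle S,T\rangle)=\gi(S)\gi(T)$.
\end{theorem}

\begin{theorem}[{Wang--Chen \cite{WC}}]\label{t:WC}
If $A$ acts coprimely on $G$ and $C_G(A)=1$, then $G$ is soluble.
\end{theorem}

\begin{lemma}\label{l:count}
\begin{itemize}
\item[(a)] Given proper subgroups $C_1,\dots,C_s$ of a group $C$, not necessarily distinct, some element of $C$ lies outside $C_i$ for at least $s/2$ indices $i$.
\item[(b)] Let $G$ act on a set containing $\omega$, and let $P$ be a Hall $\pi$-subgroup of $G$. Then the $\pi$-part of $|\omega G|$ divides $|\omega P|$.
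\end{itemize}
\end{lemma}

\begin{proof}
(a) A random element lies outside $C_i$ with probability at least $1/2$.
(b) The order of $P\cap G_\omega$ divides the $\pi$-part of $|G_\omega|$.
\end{proof}

\begin{lemma}\label{l:unit}
Let $q$ be a prime, and let a $q'$-group $A$ act on a $q$-group $Q$.
\begin{itemize}
\item[(a)] If $U$ is a finite $\F_q[QA]$-module, then $C_U(A)\subseteq\sum_{a\in A}C_U(A)ga$ for every $g\in Q$.
\item[(b)] Let $QA$ act transitively on $\Omega$. If $\Delta\subseteq\Omega$ is nonempty and $A$-invariant, and $\Delta\subseteq\Delta gA$ for every $g\in Q$, then $|\Omega|\le|\Delta|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The element $z=\sum_{a\in A}g^a$ has nonzero augmentation, so it is a unit of the local ring $\F_qQ$. It commutes with $A$, so $C_U(A)=C_U(A)z$. Finally, $uz=\sum_a uga$ for $u\in C_U(A)$.

(b) Since $\Delta$ is $A$-invariant, the hypothesis gives $\Delta\cap\Delta x\ne\varnothing$ for all $x\in QA$. The average of $|\Delta\cap\Delta x|$ over $x\in QA$ is $|\Delta|^2/|\Omega|$.
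\end{proof}

\section{Supports of fixed vectors}

For a vector $v$ in a direct sum $\bigoplus_{\omega\in\Omega}W_\omega$, let $\supp v$ be the set of those $\omega$ at which $v$ has a nonzero component. The support of a set of vectors is the union of their supports. \emph{Projection on} a subset $O\subseteq\Omega$ means the natural projection onto $\bigoplus_{\omega\in O}W_\omega$.

\begin{prop}\label{p:support}
Let $A$ act coprimely on $G$, and let $k=\F_r$ for a prime $r\nmid|A|$. Let $W=\bigoplus_{\omega\in\Omega}W_\omega$ be a $k[GA]$-module whose summands have dimension $d$ and are permuted transitively by $GA$. Let $M$ be a submodule with $C_M(A)\ne0$, and put
\[
\Delta=\supp C_M(A),\qquad n=|\Delta|.
\]
Then $|\Omega|$ is bounded in terms of $n$ and $d$ only.
\end{prop}

The proof occupies this section. Here ``bounded'' means bounded in terms of $n$ and $d$.

\subsection{Reduction to a $p$-group with $p\ne r$}
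The set $\Delta$ is $A$-invariant, and $A$ permutes the $G$-orbits on $\Omega$ transitively. So every $G$-orbit meets $\Delta$, and
\begin{equation}\label{e:orbits}
|\Omega|\le n\,|\omega G|\qquad(\omega\in\Omega).
\end{equation}

Suppose that the proposition holds for groups of prime power order. Fix $\omega\in\Delta$, let $P$ be an $A$-invariant Sylow $p$-subgroup of $G$, and put $\Omega'=\omega PA$. The projection $M'$ of $M$ on $\Omega'$ is a $k[PA]$-module. Since $r\nmid|A|$, the space $C_{M'}(A)$ is the projection of $C_M(A)$, so its support is the nonempty set $\Delta\cap\Omega'$. Hence $|\Omega'|$ is bounded. By Lemma~\ref{l:count}(b), every prime power dividing $|\omega G|$ is bounded. Therefore $|\omega G|$ is bounded, and so is $|\Omega|$ by \eqref{e:orbits}.

We may thus assume that $G$ is a nontrivial $p$-group. If $p=r$, then Lemma~\ref{l:unit}(a) gives $\Delta\subseteq\Delta gA$ for all $g\in G$, and Lemma~\ref{l:unit}(b) gives $|\Omega|\le n^2$. From now on $p\ne r$, so Maschke's theorem applies over $k$ to all subgroups of $GA$.

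\subsection{A chain of submodules}
Choose normal subgroups $1=L_0<L_1<\dots<L_l=G$ of $GA$ with elementary abelian factors. Working downwards, choose
\[
M\supseteq X_l\supseteq X_{l-1}\supseteq\dots\supseteq X_0
\]
so that $X_j$ is an irreducible $k[L_jA]$-module with $C_{X_j}(A)\ne0$. Then $X_0=kc$ for some $0\ne c\in C_M(A)$, and $X_j=c\,kL_j$ by irreducibility.

All $L_j$-orbits on $\Omega$ have the same length $b_j$. The set $\supp X_j=(\supp c)L_j$ has between $b_j$ and $nb_j$ elements. Also $X_j$ has a basis of vectors $cg$, each with support of size at most $n$. Hence the \emph{density} $\delta_j=(\dim X_j)/b_j$ satisfies
\begin{equation}\label{e:density}
1/n\le\delta_j\le nd.
\end{equation}
Call the step from $j$ to $j+1$ \emph{merging} if some $L_{j+1}$-orbit contains two distinct $L_j$-orbits that meet $\Delta$. The number of orbits meeting $\Delta$ never increases with $j$, and it decreases at a merging step. So there are at most $n-1$ merging steps. We shall show that $b_{j+1}/b_j$ is always bounded, and that at a non-merging step any growth of the orbits forces a definite increase in density.

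Fix a step and write
\[
L=L_j,\quad H=L_{j+1},\quad X=X_j,\quad Z=X_{j+1}=X\,kH,\quad \nu=b_{j+1}/b_j.
\]
Call the $L$-orbits on $\Omega$ \emph{cells}. Let $O_1,\dots,O_t$ be the $H$-orbits that meet $\supp c$. Then $t\le n$, and $Z$ is supported on their union. Let $H_i$ be the stabilizer in $H$ of a cell of $O_i$. Since $H/L$ is abelian, $H_i$ is normal in $H$ and stabilizes every cell of $O_i$, and $H/H_i$ permutes the $\nu$ cells of $O_i$ regularly. In particular, all the $H_i$ have the same order.

For $I\subseteq\{1,\dots,t\}$ put
\[
O_I=\bigcup_{i\in I}O_i,\qquad Z_I=\{z\in Z:\supp z\subseteq O_I\}.
\]
Each $Z_I$ is a $kH$-submodule. The group $A$ permutes the $O_i$, and hence the indices, with $H_i^a=H_{ia}$ and $Z_Ia=Z_{Ia}$.

\begin{lemma}\label{l:spread}
Let $J$ be a class of an $A$-invariant equivalence relation on $\{1,\dots,t\}$, and suppose that $Z_J\ne0$. Put $K=\prod_{i\in J}H_i$. Then $|H:K|\le n^{4n^2}$. If the step is non-merging, then $K=H$.
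\end{lemma}

\begin{proof}
The sum of the $Z_{J'}$ over all classes $J'$ is a nonzero $k[HA]$-submodule of $Z$, so it equals $Z$. Hence the projection $c_J$ of $c$ on $O_J$ lies in $Z_J$. It is nonzero and is fixed by the stabilizer $B$ of $J$ in $A$. We also have
\begin{equation}\label{e:inside}
\supp y\subseteq\Delta\qquad\text{for every } y\in C_{Z_J}(B).
\end{equation}
Indeed, the sum of the vectors $ya$ over a right transversal of $B$ in $A$ lies in $C_M(A)$, and its projection on $O_J$ is $y$.

The group $E=H/K$ is an $\F_pB$-module, which we write additively. It acts semiregularly on the set of $K$-orbits in $O_J$. Let $\Lambda$ be the set of $K$-orbits in $O_J$ that meet $\Delta$, and put
\[
\Sigma=\{e\in E:\Lambda e\cap\Lambda\ne\varnothing\}.
\]
Then $\Sigma$ is $B$-invariant, $0\in\Sigma$, and $|\Sigma|\le|\Lambda|^2\le n^2$. If the step is non-merging, then each $O_i$ with $i\in J$ contains exactly one member of $\Lambda$, so $\Sigma=\{0\}$.

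Call $e\in E$ \emph{good} if $e\notin\Sigma$ and $e^a-e\notin\Sigma\setminus\{0\}$ for all $a\in B$. We claim that no element is good. Suppose that $e$ is good, and put $B_1=C_B(e)$. By coprimeness, $e$ has a preimage $g\in C_H(B_1)$. For a right transversal $T$ of $B_1$ in $B$, the vector
\[
y=\sum_{a\in T}c_Jga=\sum_{a\in T}c_Jg^a
\]
lies in $C_{Z_J}(B)$. The summand $c_Jg^a$ is nonzero and is supported on the $K$-orbits in $\Lambda e^a$. The sets $\Lambda e^a$, $a\in T$, are disjoint from $\Lambda$, because $e^a\notin\Sigma$. They are pairwise disjoint, because for distinct $a,b\in T$ the nonzero element $e^a-e^b=(e^{ab^{-1}}-e)^b$ is not in $\Sigma$. So $y\ne0$ and $\supp y$ is disjoint from $\Delta$, contrary to \eqref{e:inside}. This proves the claim.

By Maschke's theorem, $\langle\Sigma\rangle$ has a $B$-invariant complement in $E$. Any nonzero element of this complement would be good. Hence $E=\langle\Sigma\rangle$. So $\dim E\le n^2$, and $E=0$ if the step is non-merging.

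If $E\ne0$, choose $0\ne v\in\Sigma$. Since $v^B\subseteq\Sigma$, the set consisting of $v$ and the nonzero differences $v^a-v$, $a\in B$, has at most $|\Sigma|$ elements. For each $u$ in this set, at most $|\Sigma|-1$ scalars $\lambda\in\F_p^*$ satisfy $\lambda u\in\Sigma$. As no multiple $\lambda v$ is good, $p-1\le|\Sigma|(|\Sigma|-1)$. Thus $p\le n^4$ and $|E|\le n^{4n^2}$.
\end{proof}

\begin{lemma}\label{l:step}
There is a number $\nu_0$, depending only on $n$ and $d$, such that $\nu\le\nu_0$.
\end{lemma}

\begin{proof}
Define
\[
s_1=n,\qquad h_\mu=n^2d(s_\mu+1),\qquad s_{\mu+1}=h_\mu s_\mu,\qquad \rho=h_ns_n^2.
\]
Join $i,i'\in\{1,\dots,t\}$ by an edge if $|H_i:H_i\cap H_{i'}|\le\rho$. This condition is symmetric and $A$-invariant. Suppose that $Z_J\ne0$ for some connected component $J$, and let $K=\prod_{i\in J}H_i$. Adjoining the factors one at a time along a spanning tree gives $|K:H_i|\le\rho^{n-1}$ for $i\in J$. Lemma~\ref{l:spread} then yields
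\[
\nu=|H:H_i|\le\nu_0:=\rho^{n-1}n^{4n^2}.
\]

It remains to exclude the possibility that $Z_J=0$ for every component $J$. Assume this, and let $w=db_j$, the dimension of the part of $W$ supported on one cell. We construct subspaces $Y_1,\dots,Y_{t+1}$ of $Z$ such that
\begin{itemize}
\item $\dim Y_\mu\ge w/(nd)$;
\item $\supp Y_\mu$ meets at most $s_\mu$ cells and at most $t+1-\mu$ of the orbits $O_i$.
\end{itemize}
For $\mu=t+1$ these conditions contradict each other.

By \eqref{e:density} we can take $Y_1=X$. Suppose that $Y_\mu$ is given, with $\mu\le t$, and write $s=s_\mu$ and $h=h_\mu$. The projection of $Y_\mu$ on some $O_{i'}$ has dimension at least $w/(n^2d)$. By our assumption, $\supp Y_\mu$ meets some $O_i$ with $i$ outside the component of $i'$. Then $H_i/(H_i\cap H_{i'})$ has order greater than $\rho\ge hs^2$, and it acts semiregularly on the cells of $O_{i'}$.

Let $\Theta$ be the set of cells of $O_{i'}$ that meet $\supp Y_\mu$. At most $s^2$ elements of $H_i/(H_i\cap H_{i'})$ move $\Theta$ so that it meets a given translate of $\Theta$. We can therefore choose $g_1,\dots,g_h\in H_i$ successively so that the sets $\Theta g_\lambda$ are pairwise disjoint. Put $Y'=\sum_\lambda Y_\mu g_\lambda$. Projecting on $O_{i'}$ shows that
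\[
\dim Y'\ge hw/(n^2d)=(s+1)w.
\]
On the other hand, $H_i$ stabilizes every cell of $O_i$, so the projection of $Y'$ on $O_i$ has dimension at most $sw$. Let $Y_{\mu+1}$ be the kernel of this projection. It has dimension at least $w$. Its support meets at most $hs=s_{\mu+1}$ cells, avoids $O_i$, and avoids every orbit avoided by $\supp Y_\mu$. This completes the construction.
\end{proof}

\begin{lemma}\label{l:increment}
If the step is non-merging and $\nu>1$, then $\dim Z\ge(\nu+2^{-n})\dim X$.
\end{lemma}

\begin{proof}
The set $\supp X$ meets each $O_i$ in exactly one cell, which we call its \emph{base cell}. Every subspace $X'$ of $W$ supported on the base cells satisfies
\begin{equation}\label{e:growth}
\dim(X'\,kH)\ge\nu\dim X'.
\end{equation}
To see this, use induction on the number of base cells met by $\supp X'$. Take one of them, say in $O_i$, and let $X''$ be the kernel of the projection of $X'$ on $O_i$. The projection of $X'\,kH$ on $O_i$ contains $\nu$ translates of the projection of $X'$ lying in distinct cells. So it has dimension at least $\nu(\dim X'-\dim X'')$. Its kernel contains $X''\,kH$, to which the induction hypothesis applies. This proves \eqref{e:growth}.

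Choose $I$ minimal under inclusion such that $Y=X\cap Z_I\ne0$. Since $Y$ is a $kL$-submodule, irreducibility gives $X=\sum_{a\in A}Ya$. There are at most $2^n$ distinct subspaces $Ya=X\cap Z_{Ia}$, so $\dim Y\ge2^{-n}\dim X$.

Suppose that the subgroups $H_i$, $i\in I$, are all equal. Then Lemma~\ref{l:spread}, applied to the equivalence relation $H_i=H_{i'}$, shows that they equal $H$. This contradicts $\nu>1$. So there are $i,i'\in I$ and $g\in H_i\setminus H_{i'}$. By the minimality of $I$, the projections of $Y$ on $O_i$ and on $O_{i'}$ are both injective.

Let $g_1=1,g_2,\dots,g_\nu$ be a transversal of $H_i$ in $H$. The sum $Yg+Yg_1+\dots+Yg_\nu$ is direct. Indeed, let $yg+\sum_\lambda y_\lambda g_\lambda=0$ with $y,y_\lambda\in Y$. The components in the non-base cells of $O_i$ give $y_2=\dots=y_\nu=0$. Since $g$ moves the base cell of $O_{i'}$, the components in $O_{i'}$ then give $y=y_1=0$. Consequently $\dim Z_I\ge(\nu+1)\dim Y$.

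Let $\pi$ be the projection on $\Omega\setminus O_I$. It commutes with $H$, so $Z/Z_I\cong\pi(Z)=\pi(X)\,kH$. Applying \eqref{e:growth} to $\pi(X)$, we obtain
\[
\dim Z\ge(\nu+1)\dim Y+\nu(\dim X-\dim Y)=\nu\dim X+\dim Y.\qedhere
\]
\end{proof}

\subsection{End of the proof of Proposition~\ref{p:support}}
If $b_{j+1}=b_j$, then $\delta_{j+1}\ge\delta_j$. At a non-merging step with $b_{j+1}>b_j$, Lemmas~\ref{l:step} and~\ref{l:increment} give
\[
\delta_{j+1}\ge\bigl(1+2^{-n}\nu_0^{-1}\bigr)\delta_j.
\]
By \eqref{e:density}, a run of consecutive non-merging steps therefore contains only boundedly many steps with $b_{j+1}>b_j$. There are at most $n-1$ merging steps, so the total number of steps with $b_{j+1}>b_j$ is bounded. Each of them multiplies $b_j$ by at most $\nu_0$, and $b_0=1$. Hence $b_l$ is bounded, and so is $|\Omega|$ by \eqref{e:orbits}. \qed

\section{Proof of Theorem~\ref{t:A}}

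For $g\in G$ put $G_0=G$ and $G_{i+1}=[G_i,g]$. Let $D(g)$ be the last term of this descending series, and put $S(g)=D(g)\langle g\rangle$. Then $D(g)=[D(g),g]$. Each $G_{i+1}\langle g\rangle$ is normal in $G_i\langle g\rangle$, so
\[
S(g)\text{ is subnormal in }G,\qquad \gi(S(g))=D(g).
\]
The construction commutes with automorphisms and with passing to quotients. Every normal subgroup containing $g$ contains $S(g)$.

\begin{lemma}\label{l:D}
If $|\EE(g)|\le m$ or $|\RR(g)|\le m$, then $|D(g)|$ is $m$-bounded.
\end{lemma}

\begin{proof}
Let $\varphi$ be the automorphism of $D=D(g)$ induced by $g$. For $x\in D$ and $n\ge1$ we have $[x\varphi^i,{}_n\varphi]=[xg^i,{}_ng]$ and $[\varphi,{}_nx\varphi^i]=[g,{}_nxg^i]$, as elements of $D$. So the left and right sinks of $\varphi$ in $D\langle\varphi\rangle$ lie in $\EE(g)$ and $\RR(g)$ respectively. Apply Theorem~\ref{t:KS}.
\end{proof}

\begin{lemma}\label{l:cover}
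Let $V=X/Y$ be a chief factor of $GA$ with $X\le G$, and let $g\in G$. Then $[V,S(g)]\le(D(g)\cap X)Y/Y$.
\end{lemma}

\begin{proof}
We may assume that $Y=1$. Put $S=S(g)$, a subnormal subgroup of $GA$. We have $V=[V,S]\,C_V(S)$. For abelian $V$ this holds because $V$ is a semisimple $S$-module, by repeated use of Clifford's theorem. For nonabelian $V$, the subgroup $[V,S]$ is a product of some of the simple factors of $V$. The product of the other factors is $S$-invariant, and so is centralized by $S$.

It follows that $[V,S]=[V,{}_iS]$ for all $i\ge1$. Subnormality now gives $[V,S]\le S$, and then $[V,S]\le\gi(S)=D(g)$.
\end{proof}

\begin{lemma}\label{l:half}
Let $R$ be a nilpotent $q'$-group, and let $U$ be a nontrivial irreducible $\F_qR$-module. Every generating set of $R$ contains an element $x$ with $\dim[U,x]\ge\frac12\dim U$.
\end{lemma}

\begin{proof}
Regard $U$ as a module over its endomorphism field, and extend scalars to the algebraic closure. This preserves irreducibility and the ratios $\dim[U,x]/\dim U$. If the dimension is now $1$, take any generator that acts nontrivially. Otherwise, since nilpotent groups are monomial, $U$ is induced from a maximal subgroup of $R$, which is normal of prime index. A generator $x$ outside this subgroup permutes the corresponding summands cyclically, so $\dim C_U(x)\le\frac12\dim U$.
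\end{proof}

By Lemma~\ref{l:D}, Theorem~\ref{t:A} follows from the next statement.

\begin{theorem}\label{t:core}
Let $A$ act coprimely on $G$, and put $C=C_G(A)$ and $N=\langle C^G\rangle$. If $|D(c)|\le f$ for all $c\in C$, then $|\gi(N)|$ is $f$-bounded.
\end{theorem}

\begin{proof}
We use induction on the positive integer $f$. If $f=1$, then $\langle c\rangle$ is subnormal for each $c\in C$, so $N\le F(G)$. Let $f\ge2$, and let $\mathcal C$ be the set of all $G$-conjugates of elements of $C$.

Fix a chief series of $GA$ through $G$, and let $V$ range over its factors inside $G$. By Lemma~\ref{l:cover},
\begin{equation}\label{e:product}
\prod_V|[V,S(g)]|\le|D(g)|\le f\qquad(g\in\mathcal C).
\end{equation}
Call $V$ \emph{active} if $C$, or equivalently $N$, does not centralize it. By \eqref{e:product}, each $c\in C$ acts nontrivially on at most $\log_2f$ factors. By Lemma~\ref{l:count}(a), there are at most $2\log_2f$ active factors.

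It suffices to show that every active factor has $f$-bounded order. Indeed, the intersection of their centralizers in $N$ is then a normal subgroup of $f$-bounded index in $N$. It centralizes every factor $V$, so it is nilpotent. Hence $N$ is generated by $F(N)$ and subgroups $S(g_1),\dots,S(g_s)$, where $g_i\in\mathcal C$ and $s\le\log_2|N:F(N)|$ is $f$-bounded. Theorem~\ref{t:W} gives
\[
|\gi(N)|=|D(g_1)\cdots D(g_s)|\le f^s.
\]
So let $V=X/Y$ be an active factor.

\smallskip
\emph{Case 1: $V$ is nonabelian.}
By Theorem~\ref{t:WC}, the product of the simple factors of $V$ in any one $A$-orbit contains a nontrivial $A$-fixed element. All coordinates of this element in that orbit are nontrivial. Multiply these elements over all orbits and lift the product to $c\in C$. Then $[V,c]=V$, and $|V|\le f$ by \eqref{e:product}.

\smallskip
In the remaining cases $V$ is an irreducible $\F_q[GA]$-module for some prime $q$. Use bars for images in $\bar G=G/C_G(V)$, so that $C_{\bar G}(A)=\bar C$. If $c\in C$ and $\bar c\ne1$, then $D(c)\cap X\ne1$ by Lemma~\ref{l:cover}. Since $X\le C_G(V)$, we get $|D(\bar c)|\le f/2$. This inequality also holds if $\bar c=1$. By induction, $T=\gi(\bar N)$ has $f$-bounded order.

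\smallskip
\emph{Case 2: $T\ne1$.}
By Theorem~\ref{t:W}, $T$ is generated by the subgroups $D(\bar g)$ with $g\in\mathcal C$, and hence by at most $\log_2|T|$ of them. Each satisfies $|[V,D(\bar g)]|\le f$ by \eqref{e:product}. Irreducibility gives $V=[V,T]$, so $|V|\le f^{\log_2|T|}$.

\smallskip
\emph{Case 3: $T=1$.}
Now $\bar N$ is nontrivial and nilpotent. It is a $q'$-group, since $O_q(\bar G)=1$. Let $V=\bigoplus_{\omega\in\Omega}V_\omega$ be the decomposition into homogeneous components for $\bar N$. The group $\bar GA$ permutes them transitively, so the groups $N_\omega=\bar N/C_{\bar N}(V_\omega)$ are isomorphic and nontrivial.

The group $\bar N$ is generated by elements $x$ with $|[V,x]|\le f$, and $V_\omega$ is a sum of copies of one nontrivial irreducible module. So Lemma~\ref{l:half} gives $|V_\omega|\le f^2$. In particular, $|N_\omega|$ is $f$-bounded. It remains to bound $|\Omega|$.

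Choose a prime $r$ dividing $|N_\omega|$; it does not divide $|A|$. Put
\[
K_\omega=C_{\bar N}(V_\omega)\,[\bar N,\bar N]\,\bar N^r,\qquad
W_\omega=\bar N/K_\omega,\qquad W=\bigoplus_{\omega\in\Omega}W_\omega.
\]
Each $W_\omega$ is a nonzero $\F_r$-space of $f$-bounded dimension. The rule $(yK_\omega)\cdot x=y^xK_{\omega x}$ makes $W$ an $\F_r[\bar GA]$-module whose summands are permuted transitively. The diagonal homomorphism
\[
\psi\colon\bar N\to W,\qquad y\mapsto(yK_\omega)_{\omega\in\Omega},
\]
is $\bar GA$-equivariant. Let $M$ be its image. By coprimeness, $C_M(A)=\psi(\bar C)$. This space is nonzero, because its $\bar G$-translates span $M\ne0$.

If $\omega\in\supp C_M(A)$, then $\bar C$ acts nontrivially on $V_\omega$. Each element of $\bar C$ acts nontrivially on at most $\log_2f$ of the components. So $|\supp C_M(A)|\le2\log_2f$ by Lemma~\ref{l:count}(a). Proposition~\ref{p:support} now shows that $|\Omega|$ is $f$-bounded. Hence so is $|V|$.
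\end{proof}

\section{Proof of Theorem~\ref{t:B}}

By Theorem~\ref{t:A}, $\gi(N)$ has $m$-bounded order. If $H_0/\gi(N)$ satisfies the conclusion of Theorem~\ref{t:B} for $G/\gi(N)$, then $H_0\cap C_G(\gi(N))$ satisfies it for $G$. So we may assume that $N$ is nilpotent. Since $C_{G/N}(A)=1$, the group $G$ is then soluble by Theorem~\ref{t:WC}.

Fix a prime $q$ dividing $|N|$, and let $N_q$ be the Sylow $q$-subgroup of $N$. Put
\[
U=N_q/\Phi(N_q),\qquad \bar G=G/C_G(U).
\]
Regard $U$ as a quotient of $N$. Then $C_U(A)$ is the image of $C_G(A)$, so its $\bar G$-translates span $U$. Let $\mathcal X$ be the set of $q'$-elements of $\bar G$.

Let $u\in C_U(A)$ be the image of $c\in C_G(A)$, and let $x\in\mathcal X$. The operator $x-1$ is bijective on $U(x-1)$, so the sequence $u(x-1)^i$, $i\ge1$, is purely periodic. All its terms therefore lie in the image of $\RR(c)$. Thus its period is at most $m$. Taking $i=1$ and letting $x$ vary, we also get
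\begin{equation}\label{e:small}
|u\mathcal X|\le m\qquad(u\in C_U(A)).
\end{equation}
This observation is a variant of one in \cite[Lemma 5.3]{KS1}.

\begin{lemma}\label{l:prime}
If $\bar G$ is not a $q$-group, then $q$ is $m$-bounded.
\end{lemma}

\begin{proof}
Let $\ell\ne q$ be a prime dividing $|\bar G|$. The elements of order $\ell$ form a normal subset of $\bar G$. If they all centralized $C_U(A)$, they would centralize $U$. So there are $x$ of order $\ell$ and $u\in C_U(A)$ with $v=u(x-1)\ne0$. By \eqref{e:small}, $\ell=|u\langle x\rangle|\le m$.

The vector $v$ is annihilated by $1+x+\dots+x^{\ell-1}$, and by $(x-1)^i-1$ for some $1\le i\le m$. So the monic integer polynomials $1+\xi+\dots+\xi^{\ell-1}$ and $(\xi-1)^i-1$ have a common factor modulo $q$. They have no common complex root: for a primitive $\ell$th root of unity $\zeta$, the number $\zeta-1$ has norm $\pm\ell$ and so is not a root of unity. Hence $q$ divides their resultant, which is nonzero and $m$-bounded in absolute value.
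\end{proof}

\begin{lemma}\label{l:index}
The index $|\bar G:O_q(\bar G)|$ is $m$-bounded.
\end{lemma}

\begin{proof}
Put $P=O_q(\bar G)$ and $K=O_{q,q'}(\bar G)$. Since $\bar G$ is soluble, $K/P$ contains its centralizer in $\bar G/P$. So it suffices to bound $|K/P|$.

For a vector or subspace $Y$ of $U$, let $\mathcal T(Y)$ be the set of isomorphism classes of composition factors of the $K$-module generated by $Y$. The group $\bar GA$ permutes the classes of irreducible $\F_qK$-modules. For subspaces we have
\[
\mathcal T(Yx)=\mathcal T(Y)x,\qquad \mathcal T(Y+Y')=\mathcal T(Y)\cup\mathcal T(Y').
\]

\emph{Claim. If $u\in C_U(A)$, then $|\mathcal T(u)|\le m$, and $K$ induces a group of order at most $m!$ on each member of $\mathcal T(u)$.}

Fix a $K$-composition series $U=U_0>U_1>\dots>U_s=0$, and let $Y$ be the span of $u\mathcal X$. By \eqref{e:small}, at most $m$ indices $i$ satisfy $Y\cap U_i\ne Y\cap U_{i+1}$. Let $R$ be a complement to $P$ in $K$. Since $P$ acts trivially on irreducible $\F_qK$-modules, distinct classes of them remain irreducible and distinct on restriction to $R$. The same holds for every conjugate of $R$.

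Let $\sigma\in\mathcal T(u)$. As $u\,\F_qK=\sum_{g\in P}ug\,\F_qR$, the module $\sigma|_R$ occurs in $ug\,\F_qR$ for some $g\in P$. Translating by $g^{-1}$ and replacing $R$ by $gRg^{-1}$, we may assume that it occurs in $u\,\F_qR$. By Maschke's theorem there is an $R$-submodule $Y_0\cong\sigma|_R$ with $Y_0\le u\,\F_qR\le Y$.

Take $i$ maximal with $Y_0\le U_i$. Then $U_i/U_{i+1}\cong Y_0$ as $R$-modules, so $U_i/U_{i+1}$ belongs to the class $\sigma$. Also $Y\cap U_i\ne Y\cap U_{i+1}$. Hence $|\mathcal T(u)|\le m$. Finally, $R$ acts on $u\,\F_qR$ by permuting the spanning set $uR$, which has at most $m$ elements. So $K=PR$ induces a group of order at most $m!$ on $\sigma$. This proves the claim.

Put $\Delta=\mathcal T(C_U(A))$. This set is $A$-invariant, and $\mathcal T(U)=\Delta\bar G$. For each $\sigma\in\Delta$, the vectors $u\in C_U(A)$ with $\sigma\notin\mathcal T(u)$ form a proper subgroup of $C_U(A)$. By the claim and Lemma~\ref{l:count}(a), $|\Delta|\le2m$.

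Let $\sigma\in\Delta$, say $\sigma\in\mathcal T(u)$ with $u\in C_U(A)$. If $R_1$ is a Hall $q'$-subgroup of $\bar G$, then
\[
\sigma R_1\subseteq\bigcup_{u'\in uR_1}\mathcal T(u'),
\]
so $|\sigma R_1|\le m^2$ by \eqref{e:small} and the claim. Now let $Q$ be an $A$-invariant Sylow $q$-subgroup of $\bar G$. Lemma~\ref{l:unit}(a) gives $\Delta\subseteq\Delta gA$ for all $g\in Q$. Applying Lemma~\ref{l:unit}(b) to the orbit $\sigma QA$ and its subset $\Delta\cap\sigma QA$, we get $|\sigma Q|\le4m^2$. By Lemma~\ref{l:count}(b), $|\sigma\bar G|\le4m^4$. Thus $|\mathcal T(U)|\le8m^5$.

Since $K$ is faithful on $U$, the intersection of its kernels on the members of $\mathcal T(U)$ is a $q$-group, and so equals $P$. Therefore $|K/P|\le(m!)^{8m^5}$.
\end{proof}

For each prime $q$ dividing $|N|$, let $H_q$ be the preimage in $G$ of the corresponding subgroup $O_q(\bar G)$. It is normal and $A$-invariant, and it has $m$-bounded index by Lemma~\ref{l:index}. By Lemma~\ref{l:prime}, $H_q=G$ for all but $m$-boundedly many $q$. So $H=\bigcap_qH_q$ has $m$-bounded index. (If $N=1$, take $H=G$.)

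For each $q$, the group $H$ induces a $q$-group of automorphisms on $N_q/\Phi(N_q)$, and hence on $N_q$. Therefore $[N,{}_iH]=1$ for large $i$. In particular, $C_H(A)\le N\cap H\le Z_\infty(H)$. This proves Theorem~\ref{t:B}. \qed

\section{Fitting heights and examples}

\begin{proof}[Proof of Corollary~\ref{c:C}]
Note that $h\ge1$, since $A$ acts fixed-point-freely on the augmentation ideal of $\F_qA$ for any prime $q\nmid|A|$. So a group has Fitting height at most $h$ (or at most $h+1$) whenever its quotient by the hypercentre does.

(a) The action of $A$ on $G/N$ is fixed-point-free. So $G/\gi(N)$ has Fitting height at most $h+1$, and $|\gi(N)|$ is $m$-bounded by Theorem~\ref{t:A}. The normal subgroup $C_G(\gi(N))$ has $m$-bounded index and is a central extension of a subgroup of $G/\gi(N)$. Hence it lies in $F_{h+1}(G)$.

(b) For the subgroup $H$ of Theorem~\ref{t:B}, the group $H/Z_\infty(H)$ has Fitting height at most $h$. Hence $H\le F_h(G)$.

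For sharpness, let $A$ act coprimely and fixed-point-freely on a group $K$ of Fitting height $h$. The direct power $G=K^n$ satisfies (R) with $m=1$, and $|G:F_{h-1}(G)|\ge2^n$. Next let $V=\F_q[KA]$ be the regular module for a prime $q\nmid|KA|$, and put $G=(V\rtimes K)^n$. Then $C_G(A)$ lies in the abelian normal subgroup $V^n=F(G)$. So (L) holds with $m=1$, while $|G:F_h(G)|\ge2^n$.
\end{proof}

\begin{example}[Coprimeness is necessary]\label{e:noncoprime}
Let $p$ be any prime.

\emph{Left sinks.} Let $G=C_p\wr K$ be the regular wreath product with a nonabelian simple group $K$. Let $\varphi$ be conjugation by a generator of one coordinate of the base group. Then $\varphi$ has order $p$, and $C_G(\varphi)$ is the base group, which is abelian and normal. So $\EE(c)=\{1\}$ for all $c\in C_G(\varphi)$. However, $|G:F_i(G)|=|K|$ for every $i\ge1$, and $|K|$ can be arbitrarily large.

\emph{Right sinks.} Take a prime $\ell\equiv1\pmod p$, and let
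\[
G_0=(\langle v\rangle\rtimes\langle y\rangle)\times\langle z\rangle,
\]
where the first factor is a Frobenius group with $|v|=\ell$ and $|y|=p$, and $|z|=p$. The assignments $v\mapsto v^y$, $y\mapsto yz$, $z\mapsto z$ define an automorphism $\varphi$ of order $p$. Since
\[
(v^iy^jz^s)^\varphi=(v^y)^iy^jz^{j+s},
\]
we have $C_{G_0}(\varphi)=\langle z\rangle=Z(G_0)$. Let $\varphi$ act diagonally on $G=G_0^n$. Its fixed points are central, so $\RR(c)=\{1\}$ for all $c\in C_G(\varphi)$. However, $|G:F(G)|=p^n$.
\end{example}

\begin{example}[The bound in Theorem~\ref{t:A} cannot be polynomial]
Let $\ell>2$ be a prime with $\ell\equiv2\pmod{21}$. Let $K=(\F_\ell,+)$ and $A=\F_\ell^*$, so that $KA$ is the affine group of $\F_\ell$. Let $M$ be the group of functions $\F_\ell\to\F_3$ modulo constants. Let $V$ be the $\F_7$-space with basis $e_{ij}$, where $i,j\in\F_\ell$ and $i\ne j$. Let $\mu\in M$ multiply $e_{ij}$ by $2^{\mu(i)-\mu(j)}$, and let $KA$ act on $M$ and $V$ by permuting indices.

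Then $A$ acts coprimely on $G=V\rtimes(M\rtimes K)$, and $C_G(A)=C_V(A)\langle c\rangle$, where $c\in M$ is the indicator function of $0$. The left sink of every element of $C_G(A)$ lies in $[V,c]$, so (L) holds with $m=|[V,c]|=7^{2(\ell-1)}$. Here $N=VM$, and
\[
|\gi(N)|=|V|=7^{\ell(\ell-1)}=m^{\ell/2}>m^{(\log_7m)/4}.
\]
\end{example}

\end{document}
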